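\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
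\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A refinement of the eTNC]{On a module-theoretic refinement of the minus component of the equivariant Tamagawa number conjecture for $\mathbb{G}_{\lowercase{m}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite abelian CM-extension $H/F$, the minus component of the equivariant Tamagawa number conjecture computes a single determinant: the Fitting ideal of a module built from the class group of $H$.
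We show that $L$-values compute the minus class group itself.
For every odd prime $p$, we recover its $p$-part as a Galois module, up to isomorphism, from an explicit matrix of derivatives of Stickelberger elements of order at most three.
There is no assumption on the degree, the ramification, trivial zeros, or roots of unity.
We also extend the equality of Fitting ideals to higher (relative) Fitting ideals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

How much of the class group of a number field can be read from values of $L$-functions?
For a finite abelian CM-extension $H/F$ with Galois group $G$, the standard answer is the minus component of the equivariant Tamagawa number conjecture for $\mathbb{G}_m$, which we call the eTNC$^-$.
Atsuta and Kataoka \cite{AK} wrote it as an equality $\Fitt(\Omega)=(\theta)$, where $\Omega$ is a modification of the minus class group and $\theta$ is a Stickelberger element.
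Adapting the method of Dasgupta and Kakde \cite{DK}, they proved its $p$-component for odd $p$ under any one of three conditions, for instance when some $p$-adic prime is at most tamely ramified.
Bullach, Burns, Daoud, and Seo \cite{BBDS} removed these conditions, and Dasgupta, Kakde, and Silliman \cite{DKS} included $p=2$.
The Fitting ideals of smoothed minus class groups and of their duals are now known as well \cite{AK2, DK}.

A Fitting ideal does not determine a module.
Kolyvagin \cite{Kol} and Rubin \cite{Rub} found the group structure of the minus $p$-class group of $\Q(\mu_p)$ from derivatives of Stickelberger elements.
Kurihara \cite{Kur03, Kur12} extended this to CM-fields and computed all the higher Fitting ideals of minus Iwasawa modules.
He worked with characters of order prime to $p$ other than the Teichm\"uller character, under hypotheses on trivial zeros and $\mu$-invariants.
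For higher Fitting ideals over group rings, see Burns, Kurihara, and Sano \cite{BKS}, Sakamoto \cite{Sak}, and the recent preprint \cite{Sum}.
However, when $p$ divides $\#G$, even the collection of all Fitting ideals need not determine a module (Remark \ref{rem:ex}).

In this paper we determine the module.
Fix an odd prime $p$, let $c\in G$ be the complex conjugation, and put
\[
R=\Z_p[G]/(1+c),\qquad A=R\otimes_{\Z[G]}\Cl_H,\qquad h=\#A.
\]
In \S\ref{ss:S} we define an $R$-module $\cS(H/F)$ as the span of the columns of an explicit matrix.
The entries are made from abelian $L$-values at $s=0$ over an auxiliary totally real quadratic extension $F'/F$.
The rows and columns are indexed by primes, which are selected by $L$-values and by abelian class field theory over $F$ and $F'$.
No ideal class or unit of $H$ enters the definition.
Our main result is as follows.

\begin{thm}\label{thm:main}
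Let $H/F$ be any finite abelian CM-extension and $p$ any odd prime.
\begin{itemize}
\item[(1)] If $F=\Q$ or $\mu_p\not\subset H$, then $A\simeq\cS(H/F)$ as $R$-modules. In general, this holds outside the Teichm\"uller component.
\item[(2)] In every case there is a cyclic extension $H_1/H$, abelian over $F$, such that
\[
A\oplus R/hR\ \simeq\ \cS(H_1/F)^{\Gal(H_1/H)}\otimes_{\Z}\Z/h\Z
\]
as $R$-modules. A suitable $H_1$ is recognized by a condition on $L$-values.
\end{itemize}
\end{thm}

The class number formula gives $h$, and the Krull--Schmidt theorem cancels $R/hR$.
So the isomorphism class of $A$ is always obtained from $L$-values.
This includes the annihilators and all the Fitting ideals of $A$ and of its dual, with no smoothing set.
We know of no earlier description of this kind for general $G$ of order divisible by $p$, even when $F=\Q$.

The second result extends the equality of Atsuta and Kataoka, which is the case $i=0$.
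The notation is explained in \S\S\ref{ss:eTNC}--\ref{ss:S}.

\begin{thm}\label{thm:Fitt}
Let $\chi$, $\Sigma$, $\Sigma'$, $\Omega$, and $\theta$ be as in \S\ref{ss:eTNC}. For every $i\geq0$ and all sufficiently large $N$, we have
\[
\Fitt^i_{R^\chi}(\Omega;A^0)=\big(\theta D_{\fn}^{\chi}\ :\ \text{$\fn$ is a product of at most $i$ distinct primes in $\cP_N$}\big).
\]
Suppose that $\chi$ is not the Teichm\"uller character, that $\Sigma'=\emptyset$, and that the last module in \eqref{eq:Omega} vanishes. Then the left hand side is the usual $i$-th Fitting ideal of $\Omega=A^\chi$.
\end{thm}

\begin{rem}
Both proofs take the eTNC$^-$, as proved in \cite{BBDS, DKS}, as an input. We do not give a new proof of it.
As in \cite{AK}, we do not treat $p=2$.
For the auxiliary module $\Omega$ we obtain, in general, only the ideals in Theorem \ref{thm:Fitt}.
\end{rem}

\begin{rem}\label{rem:ex}
Let $\gamma$ have order $p\geq5$ and let $\fm$ be the maximal ideal of $\Z_p[\ang{\gamma}]$.
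Put $X_t=\Z_p[\ang\gamma]/(p-t(\gamma-1),\fm^2)$.
The modules $X_1\oplus X_2$ and $X_{-1}\oplus X_{-2}$ are not isomorphic.
Since $p(\gamma-1)\in\fm^3$, both have the Fitting ideals $(p^2+2(\gamma-1)^2)+\fm^3$, $\fm$, $(1)$.
\end{rem}

\subsection{The eTNC and relative Fitting ideals}\label{ss:eTNC}

\subsubsection{Notation}
Put $\cQ=R[1/p]$, $\mu=\mu_{p^\infty}(H)$, and $w=\#\mu$.
For a $\Z[G]$-module $X$ we write $X^-=R\otimes_{\Z[G]}X$.
For a finite $R$-module $X$ we put $X^\vee=\Hom_R(X,\cQ/R)$.
As a group this is the Pontryagin dual, so the functor is exact.
Let $G'$ be the prime-to-$p$ part of $G$. For an odd character $\chi$ of $G'$, a superscript $\chi$ denotes the $\chi$-component.
The Teichm\"uller component is the one that supports $\mu$; it exists only if $\mu_p\subset H$.

Let $\omega\in\cQ^\times$ be the element with $\psi(\omega)=L(\psi^{-1},0)$ for every odd character $\psi$ of $G$, where the $L$-function is primitive.
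We write $\Fr_v$ for the arithmetic Frobenius. The local reciprocity map $\rec_v$ sends a uniformizer to $\Fr_v$.

\subsubsection{The eTNC}
Fix an odd character $\chi$ of $G'$.
Let $\Sigma$ and $\Sigma'$ be disjoint finite sets of places of $F$, with all the infinite places in $\Sigma$.
Let $I_v\subset G$ be the inertia group, $e_v$ its idempotent, and $\Sigma_f$ the set of finite places in $\Sigma$.
We impose the two conditions of \cite[\S1.2]{AK}.
\begin{itemize}
\item No nontrivial element of $\mu^\chi$ is congruent to $1$ modulo all the primes above $\Sigma'$.
\item If $p\mid\#I_v$ and $\chi$ is trivial on $I_v\cap G'$, then $v\in\Sigma\cup\Sigma'$, and $v\in\Sigma$ when $v\mid p$.
\end{itemize}
Atsuta and Kataoka construct a finite $R^\chi$-module $\Omega$ with a square presentation and an exact sequence
\begin{equation}\label{eq:Omega}
0\to\Cl_H^{\Sigma',\chi}\to\Omega\to\bigoplus_{v\in\Sigma_f}\big(\Z_p[G/I_v]/(1-\Fr_v^{-1}+\#I_v)\big)^\chi\to0,
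\end{equation}
where $\Cl_H^{\Sigma'}$ is the ray class group. Put
\[
\theta=\Big(\omega\prod_{v\in\Sigma_f}\big(1-e_v(\Fr_v^{-1}-\#I_v)\big)\prod_{v\in\Sigma'}\big(1-\Nm(v)e_v\Fr_v^{-1}\big)\Big)^\chi .
\]
By \cite[Theorem 1]{DKS} and the comparisons in \cite[\S\S3.1, 4.4]{AK}, we have
\begin{equation}\label{eq:eTNC}
\Fitt_{R^\chi}(\Omega)=(\theta).
\end{equation}

\subsubsection{Relative Fitting ideals}
Let $P$ be a square matrix with cokernel $\Omega$.
A column vector represents an element of $\Omega$. A row vector $W$ represents the character $x\mapsto WP^{-1}x$, and every element of $\Omega^\vee$ arises in this way.
For submodules $Z\subset Y\subset\Omega$, let $\Fitt^i(\Omega;Y/Z)$ be the ideal generated by the determinants
\[
\det\begin{pmatrix}P&V\\ W&B\end{pmatrix}.
\]
Here $B$ is any square matrix of size at most $i$, the columns of $V$ represent elements of $Y$, and the rows of $W$ represent characters that vanish on $Z$.
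For $Y=\Omega$ and $Z=0$, the Laplace expansion shows that this is the usual ideal $\Fitt^i(\Omega)$.
The definition is a two-sided form of the relative Fitting ideals of \cite{BKS}.

In Theorem \ref{thm:Fitt}, $A^0$ is the submodule of $A$ defined in \S\ref{sss:der}.
We take for $Y$ and $Z$ the inverse images of $A^{0,\chi}$ and $0$ in $\Cl_H^{\Sigma',\chi}$.
Some relative version is unavoidable, because enlarging $\Sigma$ or $\Sigma'$ multiplies every $\theta D_\fn^\chi$ by the same Euler factor.

\subsection{A module of Stickelberger elements}\label{ss:S}

\subsubsection{Derivatives}\label{sss:der}
Let $M=p^N$. Let $\cP_N=\cP_N(H/F)$ be the set of primes $\fl\nmid p$ of $F$ with the following two properties.
\begin{itemize}
\item $\fl$ splits completely in $H(\mu_M)$.
\item There is a character $\eta_\fl:G_F\to\Z/M$ that is unramified outside $\fl$ and surjective on the inertia group at $\fl$.
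\end{itemize}
We fix such an $\eta_\fl$ for each $\fl$, and write $F(\fl)$ for the field that it cuts out.
The classes of the primes of $H$ above $\cP_N$ generate a submodule of $A$, which decreases with $N$.
We write $A^0$ for its stable value.
Lemma \ref{lem:A0} shows that $A^0$ agrees with $A$ in all the cases of Theorem \ref{thm:main}(1).

Let $\fn$ be a product of distinct primes in $\cP_N$.
Let $F(\fn)$ be the compositum of the $F(\fl)$ for $\fl\mid\fn$, and let $\Gamma_\fn\simeq\prod_{\fl\mid\fn}\Z/M$ be its Galois group over $F$.
Define $\omega_\fn=\sum_\gamma\omega_\fn(\gamma)\gamma\in\cQ[\Gamma_\fn]$ by
\[
(\psi\rho)(\omega_\fn)=L_\fn((\psi\rho)^{-1},0)
\]
for odd characters $\psi$ of $G$ and characters $\rho$ of $\Gamma_\fn$.
The subscript means that the Euler factors at $\fn$ are removed from the primitive $L$-function.
The normalized Kolyvagin derivative is
\[
D_\fn=\omega^{-1}\sum_{\gamma\in\Gamma_\fn}\omega_\fn(\gamma)\prod_{\fl\mid\fn}\eta_\fl(\gamma)\in\cQ,
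\]
where $\eta_\fl(\gamma)$ is represented in $\{0,\dots,M-1\}$. In particular $D_1=1$.
For distinct primes in $\cP_N$, we put
\begin{align*}
\ang{\fl,\fq}&=D_\fl D_\fq-D_{\fl\fq},\\
\ang{\fb,\fq,\fl}&=D_{\fb\fq\fl}-D_\fb D_{\fq\fl}-D_\fq D_{\fb\fl}-D_\fl D_{\fb\fq}+2D_\fb D_\fq D_\fl.
\end{align*}
We call $\fb\in\cP_N$ \emph{null} if $\ang{\fb,\fq}\in R$ for every $\fq\in\cP_N\setminus\{\fb\}$.

\subsubsection{The matrix}
Choose a totally real quadratic extension $F'/F$ that is not contained in $H(\mu_p)$, and put $\wt H=HF'$.
Let $\tau$ generate $\Gal(\wt H(\mu_M)/H(\mu_M))$, and write $c$ also for the complex conjugation of $\wt H(\mu_M)$.
Let $H'\subset\wt H$ be the fixed field of $c\tau$.
Both $\wt H/F'$ and $H'/F$ are abelian CM-extensions with group $G$, so the above definitions apply to them.

\begin{defn}\label{defn:S}
Fix a null prime $\fb\in\cP_N(\wt H/F')$ with $\tau\fb\neq\fb$.
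\begin{itemize}
\item A \emph{row prime} is a prime $\fq\in\cP_N(\wt H/F')$ such that the prime of $F$ below it is unramified in $\wt H(\mu_M)$, with Frobenius $c\tau$.
\item A \emph{column prime} is a prime $\fl\in\cP_N(\wt H/F')\setminus\{\fb\}$ such that the prime of $F$ below it splits in $F'$ and is a null prime of $\cP_N(H'/F)$.
\end{itemize}
Form the matrix with entries $\ang{\fb,\fq,\fl}\in\cQ/R$, computed for $\wt H/F'$.
We define $\cS_N(H/F)$ as the $R$-submodule of $\prod_\fq\cQ/R$ generated by its columns.
\end{defn}

\subsection{Finer statements}\label{ss:finer}

Theorem \ref{thm:main} follows from Lemma \ref{lem:A0} and the next two theorems. There $\cS$ stands for $\cS_N$ with $N$ large.

\begin{thm}\label{thm:A0}
Let $N$ be sufficiently large in terms of $H/F$ and $F'$.
Then a prime $\fb$ as in Definition \ref{defn:S} exists, and for every choice of $\fb$ we have
$\cS_N(H/F)\simeq A^0$
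as $R$-modules.
\end{thm}

\begin{thm}\label{thm:Teich}
Let $N$ be sufficiently large, and let $\fr\in\cP_N$ satisfy $\Nm(\fr)\not\equiv1\pmod{pM}$.
Put $H_1=HF(\fr)$ and $B=\cS_{N_1}(H_1/F)^{\Gal(H_1/H)}$, with $N_1$ sufficiently large. Then
\[
\#(B/hB)\leq h\cdot\#(R/hR).
\]
Equality holds for some choice of $(\fr,\eta_\fr)$. Whenever it holds, we have $B/hB\simeq A\oplus R/hR$.
\end{thm}

\begin{rem}
The proof of Theorem \ref{thm:A0} shows that the columns of any finite submatrix span a subquotient of $A^0$, and that some finite submatrix gives all of $A^0$.
In particular, a finite submatrix whose column span has order $h$ already computes $A$.
\end{rem}

\subsection{An outline of the proof and the organization of this paper}

\begin{itemize}
\item[\S\ref{s:link}.] We attach to each $\fl\in\cP_N$ a class $x_\fl\in A$ and a character $\phi_\fl\in A^\vee$. We lift the values $\phi_\fl(x_\fq)$ to a matrix $\lambda$ over $\cQ$, and control its entries by Chebotarev's density theorem.
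\item[\S\ref{s:minor}.] We deduce from the eTNC$^-$ that the $D_\fn$ give the principal minors of $\lambda$. Determinantal formulas of this type occur in the work of Kurihara \cite{Kur12} and of Mazur and Rubin \cite{MR}, and for the Gross regulator in that of Dasgupta and Spie\ss\ \cite{DS}. Theorem \ref{thm:Fitt} then follows by the Chebotarev argument usual in this subject.
\item[\S\ref{s:matrix}.] We pass from minors to entries by means of cycles of length three through $\fb$. Principal minors determine a matrix at best up to diagonal conjugation and transposition (see Loewy \cite{Loe}), and transposition exchanges $A$ and $A^\vee$. The field $F'$ removes this ambiguity. A row prime carries a character of the class group of $H$, but an ideal class of $H'$. Primes with a similar Frobenius are used in Kolyvagin's work on Heegner points \cite{Kol}.
\item[\S\ref{s:Teich}.] In the Teichm\"uller component the primes in $\cP_N$ may fail to generate $A$. We recover $A$ from the ambiguous classes of $H_1/H$, which can be reached by such primes for $H_1/F$.
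\end{itemize}

\section{Construction of the linking matrix}\label{s:link}

From now on, $N$ is large enough that $phw^2\mid M$, that $\mu_{pM}\not\subset H(\mu_M)$, and that the primes above $\cP_N$ generate $A^0$.
We put $M'=M/hw$.

Let $L$ be an abelian $p$-extension of $H(\mu_M)$ that is Galois over $F$.
We call it \emph{even} or \emph{odd} if $c$ acts on $\Gal(L/H(\mu_M))$ as $+1$ or $-1$, respectively.
Since $p$ is odd, an even extension and an odd extension are linearly disjoint over $H(\mu_M)$.

\subsection{The auxiliary primes}

For a finite set $Z$ of finite primes of $F$, we put
\[
\Sel_Z=\{a\in F^\times/F^{\times M} : M\mid\ord_v(a)\text{ for all finite }v\notin Z\},\qquad K_{N,Z}=H(\mu_M,\Sel_Z^{1/M}).
\]
The field $K_{N,Z}$ is an odd extension.
We write $K_N=K_{N,\emptyset}$. It is unramified over $H$ outside $p$.

\begin{lem}\label{lem:prime}
A prime $\fl\notin Z$ with $\fl\nmid p$ splits completely in $K_{N,Z}$ if and only if $\fl\in\cP_N$ and $\eta_\fl$ can be chosen so that the primes in $Z$ split completely in $F(\fl)$.
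\end{lem}

\begin{proof}
We may assume that $\fl$ splits completely in $H(\mu_M)$.
Let $C_F$ be the idele class group, and let $J$ be the group of ideles that are units at the finite primes outside $Z$.
The question is whether the character $J\to\OO_{F_\fl}^\times/M\simeq\Z/M$ extends to $C_F/M$.
It does if and only if it vanishes on the kernel of $J\to C_F/M$.
This kernel consists of the elements of $J$ of the form $ay^M$, where $y$ is an idele and $a\in F^\times$. The classes of the $a$ that occur are exactly those in $\Sel_Z$.
So the condition is that every element of $\Sel_Z$ is an $M$-th power in $F_\fl$.
\end{proof}

Let $L_A/H$ be the unramified abelian extension with Galois group $A$.
By Lemma \ref{lem:prime} and Chebotarev's theorem, $A^0$ is the image of $G_{K_N}$ in $A$.

\begin{lem}\label{lem:A0}
The module $A/A^0$ is supported on the Teichm\"uller component. It vanishes if $\mu_p\not\subset H$ or $F=\Q$.
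\end{lem}

\begin{proof}
The action of $c$ shows that $L_A\cap H(\mu_M)=H$.
So $A/A^0$ is a quotient of $\Gal(K_N/H(\mu_M))\subset\Hom(\Sel_\emptyset,\mu_M)$.
Hence $G_F$ acts on it through the cyclotomic character, while $G_H$ acts trivially.
For $F=\Q$ we have $\Sel_\emptyset=0$.
\end{proof}

\subsection{Linking numbers}

Put $U=(H^\times)^-$, and let $I$ be the minus part of the group of fractional ideals of $H$. We write both additively.
There is an exact sequence
\[
0\to\mu\to U\xrightarrow{\dv}I\to A\to0.
\]
For $\fl\in\cP_N$ we choose a prime $\fL$ of $H$ above it, and similarly $\fQ$ above $\fq$, and so on.
Let $x_\fl\in A^0$ be the class of $\fL$.
Since $H_\fL=F_\fl$, we have an $R$-linear map
\[
\ell_\fL:U\to R/M,\qquad u\mapsto\sum_{\sigma\in G}\eta_\fl\big(\rec_\fL(\sigma^{-1}u)\big)\sigma.
\]

\begin{defn}
For $\fa\in I$, choose $u\in U$ with $\dv u=h\fa$, and put $\lambda_\fL(\fa)=h^{-1}\ell_\fL(u)$.
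Since $\ell_\fL(\mu)$ is killed by $w$, this is a well-defined $R$-linear map
\[
\lambda_\fL:I\to h^{-1}R/M'R.
\]
It satisfies $\lambda_\fL(\dv u)=\ell_\fL(u)$, so modulo $R$ it induces a character $\phi_\fl\in A^\vee$.
For $\fl,\fq\in\cP_N$, possibly equal, let $\lambda(\fl,\fq)\in h^{-1}R$ be a lift of $\lambda_\fL(\fQ)$.
\end{defn}

By construction,
\begin{equation}\label{eq:lift}
\lambda(\fl,\fq)\equiv\phi_\fl(x_\fq)\pmod R.
\end{equation}
Changing $\fL$ to $\sigma\fL$ multiplies $x_\fl$ by $\sigma$ and $\lambda_\fL$ by $\sigma^{-1}$.
The $D_\fn$ do not depend on these choices, so we are free to adjust them.

Let $L_\fl/H$ be the minus $p$-part of the ray class field of modulus $\fl\OO_H$.
As $\eta_\fl$ is tame, $\lambda_\fL$ vanishes on the principal ideals with a generator congruent to $1$ modulo $\fl$.
Through the Artin map we therefore regard $\lambda_\fL$ as a homomorphism on $\Gal(L_\fl/H)$.
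The inertia groups above $\fl$ generate the subgroup of classes of principal ideals.
By the Chinese remainder theorem, we obtain:
\begin{equation}\label{eq:inertia}
\text{$\lambda_\fL$ maps the group generated by the inertia groups above $\fl$ onto $R/M'R$.}
\end{equation}

\subsection{An application of Chebotarev's density theorem}

Let $S$ be a finite $G$-stable set of primes of $H$ that are split over $F$ and whose classes generate $A$.
Let $I_S\subset I$ be the free $R$-module that they span, and let $U_S\subset U$ be its inverse image.
Since $U/U_S$ is torsion-free, $U_S/M$ injects into $H^\times/M$.
Since $p$ is odd, we have $H^1(H(\mu_M)/H,\mu_M)=0$, so it also injects into $H(\mu_M)^\times/M$.
Put $\cK_S=H(\mu_M,U_S^{1/M})$. After fixing a generator of $\mu_M$, we have
\begin{equation}\label{eq:Kummer}
\Gal(\cK_S/H(\mu_M))\simeq\Hom(U_S,\mu_M)\simeq\Hom_R(U_S,R/M).
\end{equation}
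The extension $\cK_S$ is even, because $c$ acts as $-1$ on both $U_S$ and $\mu_M$.

Let $\fq\in\cP_N$ lie below no prime in $S$.
On the units of $F_\fq$, the map $\eta_\fq\circ\rec$ is the $M$-th power residue symbol followed by an isomorphism $\mu_M\simeq\Z/M$.
Hence \eqref{eq:Kummer} sends the Frobenius of a prime above $\fQ$ to $\ell_\fQ|_{U_S}$, up to a factor in $(\Z/M)^\times$.

\begin{prop}\label{prop:Cheb}
Let $x\in A^0$ and $\phi\in A^\vee$.
There are infinitely many $\fq\in\cP_N$ of degree one over $\Q$ such that, for suitable $\fQ$ and $e\in\Z_p^\times$, we have
\[
x_\fq=x,\qquad\phi_\fq=e\phi.
\]
Suppose that we are also given $\fb\in\cP_N$, and lifts $a,b\in\cQ$ of $\phi_\fb(x)$ and $\phi(x_\fb)$. Then we may require in addition that
\[
\lambda(\fb,\fq)\equiv a,\qquad\lambda(\fq,\fb)\equiv eb\pmod{M'R}.
\]
\end{prop}

\begin{proof}
We prove the second statement. For the first, omit everything that involves $\fb$.

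Take $S$ containing $\fB$.
Lift $\phi$ to an $R$-linear map $f:I_S\to h^{-1}R$ with $f(\fB)=b$.
Then $f\circ\dv$ maps $U_S$ to $R$, and so defines an element $g_+$ of the group \eqref{eq:Kummer}.

Take an element of $G_{K_N}$ with image $x$ in $A$.
Its value under $\lambda_\fB$ is congruent to $a$ modulo $R$.
The inertia groups above $\fb$ act trivially on $L_AK_N$.
By \eqref{eq:inertia}, we can multiply by elements of these groups to make the value equal to $a$.
Let $g_-$ be the restriction of the result to the odd extension $L_\fb K_N$.

There is an automorphism of $\cK_SL_\fb K_N$ that restricts to $g_+$ and $g_-$.
Take a prime with this Frobenius such that the prime $\fq$ of $F$ below it has degree one, and let $\fQ$ be the prime of $H$ below it.
Then $\fq\in\cP_N$ by Lemma \ref{lem:prime}, and we have $x_\fq=x$ and $\lambda(\fb,\fq)\equiv a$.
Moreover $\ell_\fQ=e\,f\circ\dv$ on $U_S$ for some unit $e$. Hence $\lambda_\fQ=ef$ on $I_S$, which gives the other two conditions.
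\end{proof}

\section{Derivatives of Stickelberger elements as minors}\label{s:minor}

\subsection{The input from the eTNC}

Let $K/F$ be a finite abelian CM-extension, and let $R_K$ be the minus quotient of $\Z_p[\Gal(K/F)]$.
Let $E=KF_1$, where $F_1/F$ is an abelian $p$-extension with group $\Gamma$ and $K\cap F_1=F$.
Let $J\subset\Z_p[\Gamma]$ be the augmentation ideal.

Let $S$ be a finite set of places of $F$ that contains the infinite places and those ramified in $E$.
Let $T$ be a finite set of primes, disjoint from $S$, that contains two primes of different residue characteristics.
Write $\Theta_{S,T}(E)\in R_K[\Gamma]$ for the minus part of the usual $S$-truncated and $T$-smoothed Stickelberger element.
Let $U_{S,T}$ be the minus $p$-part of the group of $S$-units of $K$ that are congruent to $1$ modulo $T$.

Let $V=\{v_1,\dots,v_k\}\subset S$ be a set of finite primes that split completely in $K$, and choose $w_i\mid v_i$.
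For $u\in U_{S,T}$, put
\[
\ord_i(u)=\sum_{\sigma}\ord_{w_i}(\sigma^{-1}u)\sigma,\qquad
\Rec_i(u)=\sum_\sigma\sigma\otimes\big(\rec_{w_i}(\sigma^{-1}u)-1\big)\in R_K\otimes J/J^2,
\]
where $\sigma$ runs over $\Gal(K/F)$.
Rubin's lattice $\bigcap^kU_{S,T}\subset\Q_p\otimes\bigwedge^k_{R_K}U_{S,T}$ carries a natural $R_K$-linear map $\Reg$ to $R_K\otimes J^k/J^{k+1}$, with
$\Reg(u_1\wedge\dots\wedge u_k)=\det(\Rec_i(u_j))$.

\begin{thm}[{\cite[Theorem 1 and \S1.1]{DKS}; see also \cite{BBDS} and \cite[\S5]{BKS}}]\label{thm:GRS}
There is an element $\epsilon\in\bigcap^kU_{S,T}$ with the following properties.
\begin{itemize}
\item[(a)] $(\ord_1\wedge\dots\wedge\ord_k)(\epsilon)=\Theta_{S\setminus V,T}(K)$.
\item[(b)] $\Theta_{S,T}(E)$ lies in $R_K\otimes J^k$, and its class in $R_K\otimes J^k/J^{k+1}$ is $\Reg(\epsilon)$.
\end{itemize}
\end{thm}

Here $\epsilon$ is the Rubin--Stark element. Part (b) is the minus $p$-part of the Gross--Rubin--Stark conjecture \cite[Conjecture 5.3.3]{Pop}.

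\subsection{Principal minors}

For a product $\fd$ of distinct primes in $\cP_N$, we write $\lambda_\fd=(\lambda(\fl,\fq))_{\fl,\fq\mid\fd}$.
We also put
\[
\pi_\fd=\sum_{s}\prod_{\fl\mid\fd}\eta_{s(\fl)}(\Fr_\fl)\in\Z,
\]
where $s$ runs over the permutations without fixed points of the primes dividing $\fd$. Thus $\pi_1=1$ and $\pi_\fl=0$.

\begin{prop}\label{prop:minor}
For each $k$ there is a constant $C$, depending only on $H/F$, $p$, and $k$, with the following property. For all large $N$ and every product $\fn$ of $k$ distinct primes in $\cP_N$, we have
\[
D_\fn\equiv\sum_{\fd\mid\fn}\det(\lambda_\fd)\,\pi_{\fn/\fd}\pmod{p^{N-C}R}.
\]
\end{prop}

\begin{proof}
The index of $R$ in the maximal order is independent of $N$. So it suffices to prove the congruence after applying each odd character $\psi$ of $G$.
Put $\OO=\Z_p[\psi]$. We write $\approx$ for a congruence modulo $p^{N-C}\OO$, for some $C$ as in the statement.

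Let $K=H^{\Ker\psi}$, $E=KF(\fn)$, and $\fn=\fl_1\cdots\fl_k$.
Let $V=\{\fl_1,\dots,\fl_k\}$ and $w_i=\fL_i\cap K$.
Let $S$ consist of $V$, the infinite places, and the primes ramified in $K$.
Let $T$ consist of two primes of different residue characteristics that are unramified in $H$. We choose $T$ independently of $N$; it is disjoint from $\cP_N$ for large $N$.
Put
\[
t_0=\prod_{v\in T}\big(1-\Nm(v)\psi(\Fr_v)^{-1}\big)\neq0.
\]
Since $\psi$ is ramified at every finite prime in $S\setminus V$, we have
\[
\psi(\Theta_{S\setminus V,T}(K))=t_0\psi(\omega),\qquad
\psi(\Theta_{S,T}(E))=t\,\psi(\omega_\fn)\ \text{ in }\OO[\Gamma_\fn],
\]
where $t\in\OO[\Gamma_\fn]$ is the Euler factor at $T$. Its augmentation is $t_0$.

Consider the ring homomorphism
\[
\iota:\OO[\Gamma_\fn]\to(\OO/M)[X_1,\dots,X_k]/(X_1^2,\dots,X_k^2),\qquad\gamma\mapsto\prod_i\big(1+\eta_{\fl_i}(\gamma)X_i\big).
\]
It kills $J^{k+1}$. By Theorem \ref{thm:GRS}(b), there is $z\in\OO$ with
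$\iota(t\,\psi(\omega_\fn))=zX_1\cdots X_k$.
We compute $z$ in two ways.

Every nontrivial subextension of $E/K$ is ramified at $\fn$, so $\mu_{p^\infty}(E)=\mu_{p^\infty}(K)$.
Hence $w\psi(\omega_\fn)$ is integral, by the theorem of Cassou-Nogu\`es \cite{CN} and Deligne and Ribet \cite{DR}.
The coefficient of $X_1\cdots X_k$ in $\iota(w\psi(\omega_\fn))$ is $w\psi(\omega D_\fn)$.
Put $t^*=\sum_{j=0}^kt_0^{k-j}(t_0-t)^j$. Then $\iota(t^*t)=t_0^{k+1}$, and $\iota(t^*)$ has constant term $t_0^k$.
Multiplying the definition of $z$ by $w\,\iota(t^*)$, we obtain
\begin{equation}\label{eq:z1}
z\approx t_0\,\psi(\omega D_\fn).
\end{equation}

Next, let $m$ be the order of the minus $p$-part of the ray class group of $K$ modulo $T$.
Choose $u_j\in U_{S,T}$ with $\dv u_j=mw_j$.
Let $e_\psi\in R_K[1/p]$ be the idempotent of the $\Q_p$-conjugacy class of $\psi$.
The maps $\ord_i$ identify $e_\psi(\Q_p\otimes U_{S,T})$ with $(e_\psi R_K[1/p])^k$.
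So Theorem \ref{thm:GRS}(a) gives
\[
(\#G\,e_\psi)\,m^k\epsilon=(\#G\,e_\psi)\,\Theta_{S\setminus V,T}(K)\,u_1\wedge\dots\wedge u_k
\]
in Rubin's lattice. We apply $\Reg$, $\psi$, and $\iota$ to this equality.

Define $\ell_{w_i}$ for $K$ as $\ell_{\fL_i}$ was defined for $H$.
For $j\neq i$, the character $\eta_{\fl_j}$ is unramified at $\fl_i$. Therefore $\Rec_i(u_j)$ is sent to
\[
X_i\,\psi(\ell_{w_i}(u_j))+\delta_{ij}\,mY_i,\qquad Y_i=\sum_{j\neq i}\eta_{\fl_j}(\Fr_{\fl_i})X_j.
\]
If $u\in U$ has divisor $h\fL_j$, then $\psi(\ell_{\fL_i}(u))=\psi(\ell_{w_i}(\Nm_{H/K}u))$, and $m\Nm_{H/K}u-hu_j$ is a root of unity.
Hence $\psi(\ell_{w_i}(u_j))\approx m\,\psi(\lambda(\fl_i,\fl_j))$.
We conclude that $z\approx t_0\psi(\omega)\psi(z')$, where $z'$ is the coefficient of $X_1\cdots X_k$ in
\[
\det\big(X_i\lambda(\fl_i,\fl_j)+\delta_{ij}Y_i\big)=\sum_{\fd\mid\fn}\det(\lambda_\fd)\prod_{\fl_i\mid\fd}X_i\prod_{\fl_i\nmid\fd}Y_i.
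\]
This coefficient is $\sum_{\fd\mid\fn}\det(\lambda_\fd)\pi_{\fn/\fd}$.
Since $t_0\psi(\omega)$ is a fixed nonzero number, comparison with \eqref{eq:z1} proves the proposition.
\end{proof}

\begin{prop}\label{prop:cycle}
For all large $N$, the following hold.
\begin{itemize}
\item[(1)] For distinct primes in $\cP_N$, we have modulo $R$
\begin{align*}
\ang{\fl,\fq}&\equiv\lambda(\fl,\fq)\lambda(\fq,\fl),\\
\ang{\fb,\fq,\fl}&\equiv\lambda(\fb,\fq)\lambda(\fq,\fl)\lambda(\fl,\fb)+\lambda(\fb,\fl)\lambda(\fl,\fq)\lambda(\fq,\fb).
\end{align*}
\item[(2)] A prime $\fb\in\cP_N$ is null if and only if $x_\fb=0$ and $\phi_\fb$ vanishes on $A^0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Substitute Proposition \ref{prop:minor} into the definitions.
All the denominators are bounded independently of $N$, so the error terms lie in $R$ for large $N$.
Expanding the determinants of size two and three gives the stated right hand sides, plus the integers $-\pi_{\fl\fq}$ and $\pi_{\fb\fq\fl}$, respectively.

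(2) The ``if'' part follows from (1) and \eqref{eq:lift}.
Suppose that $x_\fb\neq0$. Choose $\phi$ with $\phi(x_\fb)\neq0$, and apply Proposition \ref{prop:Cheb} with $x=0$ and $a=1$.
Then $\lambda(\fb,\fq)\in R^\times$ and $\lambda(\fq,\fb)\notin R$, so $\ang{\fb,\fq}\notin R$.
Suppose instead that $\phi_\fb(x)\neq0$ for some $x\in A^0$. Then the same argument applies with this $x$, with $\phi=0$, and with $b=1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:Fitt}}

Let $\cD_i\subset\cQ$ be the $R$-module generated by the determinants of the square matrices $(t_{ab})$ of size at most $i$ such that $t_{ab}\in\cQ$ lifts $\phi_a(x_b)$, for some $\phi_a\in A^\vee$ and $x_b\in A^0$. In particular $\cD_0=R$.

We have
\[
\det\begin{pmatrix}P&V\\W&B\end{pmatrix}=\det(P)\det(B-WP^{-1}V).
\]
Every character of $Y/Z=A^{0,\chi}$ extends both to $\Omega/Z$ and to $A^\chi$.
As $B$ varies, the entries of $B-WP^{-1}V$ run over all the lifts of their classes modulo $R^\chi$.
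Hence \eqref{eq:eTNC} gives
\[
\Fitt^i_{R^\chi}(\Omega;A^0)=\theta\,\cD_i^\chi.
\]

It remains to show that $\cD_k$ is generated by the $D_\fn$ with at most $k$ prime factors, for each $k\leq i$.
We use induction on $k$; the case $k=0$ is clear.
Let $\fn$ have $k\geq1$ prime factors. By Proposition \ref{prop:minor} and \eqref{eq:lift}, for large $N$ we have
\[
D_\fn\equiv\det(\lambda_\fn)\pmod{\cD_{k-1}},\qquad\det(\lambda_\fn)\in\cD_k.
\]
Conversely, take a generator $\det(t_{ab})$ of size $k$.
By Proposition \ref{prop:Cheb}, there are distinct $\fl_1,\dots,\fl_k\in\cP_N$ with $x_{\fl_a}=x_a$ and $\phi_{\fl_a}=e_a\phi_a$, where $e_a\in\Z_p^\times$.
Put $\fn=\fl_1\cdots\fl_k$. Then $\lambda_\fn\equiv(e_at_{ab})$ modulo $R$.
Changing one entry by an element of $R$ changes the determinant by an element of $\cD_{k-1}$.
So $D_\fn\equiv e_1\cdots e_k\det(t_{ab})$ modulo $\cD_{k-1}$, and the induction is complete.

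Under the additional hypotheses of the theorem, \eqref{eq:Omega} and Lemma \ref{lem:A0} give $Y=\Omega=A^\chi$ and $Z=0$. This proves the last assertion. \qed

\section{Recovering the module}\label{s:matrix}

In this section we prove Theorem \ref{thm:A0}.
We take $N$ large enough for each of $H/F$, $H'/F$, and $\wt H/F'$.
We mark the objects attached to $H'/F$ and $\wt H/F'$ by a prime and a tilde, respectively.
The symbols $x$, $\phi$, $\ell$, and $\lambda$, when applied to primes of $F'$, refer to $\wt H/F'$.
Put $E=\wt H(\mu_M)$ and $s=c\tau\in\Gal(E/F)$.

\subsection{The quadratic twist}

Since $p$ is odd, extension of ideals gives
\[
\wt A=A\oplus A',
\]
where $\tau$ acts as $+1$ on $A$ and as $-1$ on $A'$.
We regard $A^\vee$ as the group of characters of $\wt A$ that vanish on $A'$.

\begin{lem}\label{lem:dec}
We have $\wt A^0=A^0\oplus(\wt A^0\cap A')$ and $\wt A^0\cap A'\subset A^{\prime0}$.
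\end{lem}

\begin{proof}
The field $\wt K_N$ is Galois over $F$, so $\wt A^0$ is the sum of its $\tau$-eigenspaces.
The norm maps from $\wt A$ to $A$ and $A'$ are twice the projections, and they correspond to restriction of automorphisms.
As $\wt K_N$ contains $K_N$ and $K_N'$, the two eigenspaces lie in $A^0$ and $A^{\prime0}$.

The $\tau$-invariant part of the group $\Sel_\emptyset$ of $F'$ is the group $\Sel_\emptyset$ of $F$.
Hence $\wt K_N$ is the compositum of $K_NE$ and a Kummer extension of $E$ on whose Galois group $\tau$ acts as $-1$.
On the other hand, $\tau$ acts trivially on $\Gal(L_AK_NE/E)$.
Therefore $L_AK_NE\cap\wt K_N=K_NE$.
Since $[K_NE:K_N]=2$, the groups $G_{\wt K_N}$ and $G_{K_N}$ have the same image in $A$.
\end{proof}

Apply Proposition \ref{prop:Cheb} to $\wt H/F'$ with $x=0$ and $\phi=0$.
By Proposition \ref{prop:cycle}(2), we obtain infinitely many null primes of degree one. Almost all of them are moved by $\tau$.
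So a prime $\fb$ as in Definition \ref{defn:S} exists, and we now fix any such prime.
By Proposition \ref{prop:cycle}(2) and \eqref{eq:lift}, all the elements $\lambda(\fb,-)$ and $\lambda(-,\fb)$ lie in $R$.

\subsection{Column primes}

\begin{lem}\label{lem:col}
For a column prime $\fl$, the character $\phi_\fl$ vanishes on $A^{\prime0}$.
For every $x\in A^0$, there is a column prime $\fl$ with $x_\fl=x$ and $\lambda(\fl,\fb)\in R^\times$.
\end{lem}

\begin{proof}
Let $\fl\in\cP_N(\wt H/F')$ lie above a prime $\fl_0$ of $F$ that splits in $F'$.
Then $\fl_0$ splits completely in $\wt K_N$, so $\fl_0\in\cP_N(H'/F)$.
The completions of $\wt H$ and $H'$ at $\fL$ are the same.
On the local units, $\eta_\fl\circ\rec$ and $\eta_{\fl_0}\circ\rec$ differ by a factor in $(\Z/M)^\times$.
Representing classes by ideals prime to $\fl_0$, we see that $\phi_\fl|_{A'}$ is a unit multiple of $\phi_{\fl_0}$.
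Also, $x_{\fl_0}$ is the norm of $x_\fl$.
By Proposition \ref{prop:cycle}(2), the prime $\fl_0$ is therefore null if and only if $x_\fl\in A$ and $\phi_\fl$ vanishes on $A^{\prime0}$.

This proves the first claim. For the second, note that $x\in\wt A^0$ by Lemma \ref{lem:dec}, and apply Proposition \ref{prop:Cheb} with $\phi=0$ and $b=1$.
\end{proof}

\subsection{Row primes}

\begin{lem}\label{lem:row}
For a row prime $\fq$, we have $x_\fq\in A^{\prime0}$ and $\phi_\fq\in A^\vee$.
For every $\phi\in A^\vee$, there is a row prime $\fq$ with $\phi_\fq\in\Z_p^\times\phi$ and $\lambda(\fb,\fq)\in R^\times$.
\end{lem}

\begin{proof}
Let $\fq_0$ be the prime of $F$ below $\fq$.
It splits completely in $H'$, and the primes above it are inert in $\wt H/H'$.
So $x_\fq\in\wt A^0\cap A'\subset A^{\prime0}$.
The residue fields of $H'$ above $\fq_0$ have $\Nm(\fq_0)\equiv-1\pmod p$ elements, so their multiplicative groups have order prime to $p$.
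Hence $\ell_\fQ$ kills the elements of $H^{\prime\times}$ that are units at $\fq_0$. This shows that $\phi_\fq$ vanishes on $A'$.

For the existence, we vary the proof of Proposition \ref{prop:Cheb} for $\wt H/F'$.
Take the set $S$ to be stable under $\Gal(\wt H/F)$.
Since $\phi$ is $\tau$-invariant, averaging gives a $\tau$-invariant lift $f$ of $\phi$ to $I_S$.
The corresponding element $g_+\in\Gal(\cK_S/E)$ is fixed by $\tau$ and by $c$, and hence by $s$.

The odd extension $L=L_\fb L_{\tau\fb}\wt K_N$ is Galois over $F$.
By \eqref{eq:inertia}, there is $\gamma\in\Gal(L/E)$ in the group generated by the inertia groups above $\fb$ with $\lambda_\fB(\gamma)=1$.
Its conjugate $\gamma^s$ lies in the group generated by the inertia groups above $\tau\fb$. As $\tau\fb\neq\fb$, it acts trivially on $L_\fb$.
Thus $g_-=\gamma\gamma^s$ is fixed by $s$, acts trivially on $\wt K_N$, and satisfies $\lambda_\fB(g_-)=1$.

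Let $g$ be the element of the abelian $p$-group $\Gal(\cK_SL/E)$ with components $g_+$ and $g_-$.
Lift $s$ to an element $\wt s\in\Gal(\cK_SL/F)$ of order two.
It commutes with $g$, so $(\wt sg^{1/2})^2=g$.
By Chebotarev's theorem, there is an unramified prime of $\cK_SL$, prime to $p$ and $S$, whose Frobenius over $F$ is $\wt sg^{1/2}$.
Its Frobenius over $F'$ is $g$.
So the prime $\fq$ of $F'$ below it splits completely in $\wt K_N$, and is a row prime.
As in Proposition \ref{prop:Cheb}, the choice of $g_+$ gives $\phi_\fq\in\Z_p^\times\phi$, and the choice of $g_-$ gives $\lambda(\fb,\fq)\in R^\times$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:A0}}

Let $\fq$ be a row prime and $\fl$ a column prime.
By Proposition \ref{prop:cycle}(1) and \eqref{eq:lift}, we have in $\cQ/R$
\[
\ang{\fb,\fq,\fl}=\lambda(\fb,\fq)\lambda(\fl,\fb)\,\phi_\fq(x_\fl)+\lambda(\fb,\fl)\lambda(\fq,\fb)\,\phi_\fl(x_\fq).
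\]
The second term vanishes by the first claims of Lemmas \ref{lem:col} and \ref{lem:row}.
The proof of Lemma \ref{lem:col} shows that $x_\fl\in\wt A^0\cap A=A^0$. We put
\[
\xi_\fq=\lambda(\fb,\fq)\phi_\fq\in A^\vee,\qquad y_\fl=\lambda(\fl,\fb)x_\fl\in A^0.
\]
These do not depend on the choices of $\fQ$ and $\fL$, and we have
\[
\ang{\fb,\fq,\fl}=\xi_\fq(y_\fl).
\]
By Lemma \ref{lem:row}, the $\xi_\fq$ generate $A^\vee$. So the $R$-linear map
\[
A^0\to\prod_\fq\cQ/R,\qquad y\mapsto(\xi_\fq(y))_\fq
\]
is injective. It sends $y_\fl$ to the column indexed by $\fl$.
By Lemma \ref{lem:col}, the $y_\fl$ generate $A^0$. Hence the image is $\cS_N(H/F)$. \qed

\section{The Teichm\"uller component}\label{s:Teich}

In this section we prove Theorem \ref{thm:Teich}.
Let $\fr$ and $H_1$ be as in the theorem, and put $\Gamma=\Gal(H_1/H)\simeq\Z/M$.
We write $U_1$, $I_1$, $A_1$, and $A_1^0$ for the objects attached to $H_1/F$.
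Put $P=\dv U$ and $P_1=\dv U_1$.
Let $\fR\mid\fr$ be the chosen prime of $H$, and let $\fR_1$ be the prime of $H_1$ above it.
If $I'\subset I$ is the part prime to $\fr$, then
\begin{equation}\label{eq:I1}
I_1^\Gamma=I'\oplus R\,\fR_1,\qquad I=I'\oplus R\,\fR,\qquad\fR=M\fR_1.
\end{equation}

\subsection{Ambiguous classes}

As $H_1/H$ is totally ramified at $\fR$, we have $\mu_{p^\infty}(H_1)=\mu$.
Let $\gamma$ generate $\Gamma$ and let $\zeta$ generate $\mu$.
Since $w\mid M$, Hilbert's Theorem 90 gives $\rho\in U_1$ with $(\gamma-1)\rho=\zeta$.
Then $w\rho\in U$ and $\dv\rho\in I_1^\Gamma$.
Let $\fa$ be the $I'$-component of $\dv\rho$, and let $a\in A$ be its class.

\begin{lem}\label{lem:amb}
We have $A_1^\Gamma\subset A_1^0$ and
\[
A_1^\Gamma/hA_1^\Gamma\simeq A/(Rx_\fr+Ra)\oplus R/hR.
\]
\end{lem}

\begin{proof}
By the condition on $\Nm(\fr)$, the group $\mu_{p^\infty}(F_\fr)$ has order $M$, so $\eta_\fr\circ\rec_\fR$ is injective on it.
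This map kills the norms from $H_1$.
Hence $H^2(\Gamma,\mu)=\mu\to U/\Nm U_1=H^2(\Gamma,U_1)$ is injective.
Since also $H^1(\Gamma,U_1)=0$, the sequence $0\to\mu\to U_1\to P_1\to0$ gives
\[
H^1(\Gamma,P_1)=0,\qquad P_1^\Gamma=P+R\dv\rho.
\]
In particular, $A_1^\Gamma=I_1^\Gamma/P_1^\Gamma$.

We have $wP_1^\Gamma\subset P$. By \eqref{eq:I1}, the $\fR_1$-coordinates of the elements of $P_1^\Gamma$ therefore lie in $(M/w)R\subset hR$.
The quotient of $I'$ by the projection of $P$ is $A/Rx_\fr$, which is killed by $h$.
This proves the displayed isomorphism.

It remains to prove the inclusion.
The norm from $A_1$ to $A$ sends the classes in $I'$ into $MA=0$, and it sends the class of $\fR_1$ to $x_\fr$.
So it maps $A_1^\Gamma$ into $A^0$.
Let $L_1/H_1$ be the unramified extension with group $A_1/A_1^0$. For large $N_1$ it is contained in $H_1K_{N_1}$.
The extension $K_{N_1}/H$ is unramified at $\fr$, so it is linearly disjoint from $H_1/H$.
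Thus $L_1=H_1L$ with $L\subset K_{N_1}$ and $\Gal(L/H)\simeq\Gal(L_1/H_1)$.
The extension $L/H$ is unramified at $\fr$. It is also unramified elsewhere, because $L_1/H$ is.
So $L\subset L_A\cap K_{N_1}$, and $A^0$ acts trivially on $L$.
It follows that $A_1^\Gamma$ acts trivially on $L_1$.
\end{proof}

\subsection{The choice of the auxiliary prime}

\begin{lem}\label{lem:choice}
There is a pair $(\fr,\eta_\fr)$ as in Theorem \ref{thm:Teich} with $x_\fr=0$ and $a=0$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:Cheb}, there is a nonempty finite set $Z\subset\cP_N$ such that the $\phi_\fq$ with $\fq\in Z$ generate $A^\vee$.
The compositum of $K_{N,Z}$ and the fields $L_\fq$ for $\fq\in Z$ is an odd extension, and it contains $L_A$.
The extension $H(\mu_{pM})/H(\mu_M)$ is even and nontrivial.
So there is a prime $\fr\notin Z$, prime to $p$, that splits completely in the former field but not in $H(\mu_{pM})$.
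By Lemma \ref{lem:prime}, we have $\fr\in\cP_N$, and we may choose $\eta_\fr$ so that every $\fq\in Z$ splits completely in $H_1$.
By the choice of $\fr$, we have $\Nm(\fr)\not\equiv1\pmod{pM}$, $x_\fr=0$, and $\lambda_\fQ(\fR)=0$ for $\fq\in Z$.

Let $\fq\in Z$. Since $\fq$ splits completely in $H_1$, the element $w\rho\in U$ is locally a $w$-th power at every prime above $\fq$.
Hence $\ell_\fQ(w\rho)$ is divisible by $w$.
We have $\dv(w\rho)\in w\fa+R\,\fR$, so
\[
w\lambda_\fQ(\fa)\equiv\ell_\fQ(w\rho)\pmod{M'R}.
\]
As $w\mid M'$, this shows that $\lambda_\fQ(\fa)$ is integral, that is, $\phi_\fq(a)=0$.
These characters generate $A^\vee$, so $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Teich}]
By Theorem \ref{thm:A0} for $H_1/F$, we have $\cS_{N_1}(H_1/F)\simeq A_1^0$ as $R[\Gamma]$-modules.
Lemma \ref{lem:amb} then gives $B\simeq A_1^\Gamma$ and $B/hB\simeq\overline A\oplus R/hR$, where $\overline A$ is a quotient of $A$.
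This proves the inequality, and equality holds exactly when $\overline A=A$.
By Lemma \ref{lem:choice}, this happens for some $(\fr,\eta_\fr)$.
\end{proof}

Together with Theorem \ref{thm:A0} and Lemma \ref{lem:A0}, this proves Theorem \ref{thm:main}.

\end{document}
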